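\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ext}{\mathscr{E}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\ACE}{\mathcal{ACE}}
\newcommand{\tr}{\mathrm{tr}_\infty}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Av}{\mathsf{M}}

\title[Self-expanders asymptotic to rough cones]{The space of self-expanders asymptotic to rough cones in arbitrary codimension}
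\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension and codimension, the self-expanders of mean curvature flow that are asymptotic to $C^1$ cones form a real analytic Banach manifold, and the map sending a self-expander to its cone is analytic and Fredholm of index $0$. For surfaces in $\R^3$ this remains true for Lipschitz cones, while in high dimension and codimension it does not. As an application, every $C^1$ hypersurface cone in $\R^{n+1}$, $2\le n\le 6$, has only finitely many stable self-expanders.
\end{abstract}
\maketitle

\section{Introduction}\label{IntroSec}
Fix integers $N>n\ge2$. A smooth, properly embedded, $n$-dimensional submanifold $\Sigma\subset\R^N$ is called a \emph{self-expander} when
\begin{equation}\label{ExpanderEqn}
\HH-\frac{\x^\perp}{2}=\mathbf{0},
\end{equation}
where $\HH$ is the trace of the second fundamental form $A$ and $\x^\perp$ is the normal part of the position vector. Equivalently, $\{\sqrt t\,\Sigma\}_{t>0}$ is a mean curvature flow (MCF). Such flows describe the ways in which MCF can resolve a conical singularity. Equation \eqref{ExpanderEqn} is also the Euler--Lagrange equation of $\int_\Sigma e^{|\x|^2/4}$. The second variation is governed by the operator
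\begin{equation}\label{JacobiEqn}
L_\Sigma\kappa=\Delta^\perp\kappa+\frac12\nabla^\perp_{\x^\top}\kappa+\sum_{i,j}(A_{ij}\cdot\kappa)A_{ij}-\frac12\kappa
\end{equation}
on normal fields. We write $\K(\Sigma)$ for the space of bounded solutions of $L_\Sigma\kappa=0$. These are the Jacobi fields that fix the asymptotic cone.

Bernstein and Wang \cite[Theorem 1.1]{BW} proved that, for $N=n+1$, $k\geq2$ and $0<\alpha<1$, the self-expanders asymptotic to $C^{k,\alpha}$ cones form a smooth Banach manifold. We remove the restriction on the codimension, lower the regularity of the cone to the scale invariant level, and show that the manifold is real analytic.

Let $\Gamma$ be an $n$-manifold with conical ends and let $\Lk$ be its link. An asymptotically conical embedding $\f\colon\Gamma\to\R^N$ has a \emph{trace at infinity} $\tr[\f]\colon\Lk\to\R^N$, a Lipschitz map whose homogeneous extension parametrizes the asymptotic cone. Two such embeddings are equivalent if they have the same image and the same trace. The definitions are in Section \ref{ACSec}. By Proposition \ref{ParamProp}, they cover every self-expander whose blow-downs converge in $C^1$ to a $C^1$ cone. In $\R^3$ they also cover every self-expander whose blow-downs converge locally as Lipschitz graphs, so polyhedral cones are allowed. For a space $X$ of maps $\Lk\to\R^N$, set
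$$
\ACE^X(\Gamma)=\left\{[\f]\colon \f(\Gamma)\text{ satisfies \eqref{ExpanderEqn} and }\tr[\f]\in X\right\}.
$$
We work in one of two cases:
\begin{itemize}
\item[(A)] $n$ and $N$ are arbitrary and $X_0=C^1(\Lk;\R^N)$;
\item[(B)] $(n,N)=(2,3)$ and $X_0=\Lip(\Lk;\R^3)$.
\end{itemize}

\begin{thm}\label{StructureThm}
In case (A) or (B), let $X$ be a Banach space that contains $C^\infty(\Lk;\R^N)$ and is continuously included in $X_0$. Then:
\begin{enumerate}
\item\label{ManifoldItem} $\ACE^X(\Gamma)$ is a Hausdorff, real analytic Banach manifold modeled on $X$.
\item\label{ProjItem} The map $\Pi\colon\ACE^X(\Gamma)\to X$, $\Pi([\f])=\tr[\f]$, is real analytic and Fredholm of index $0$.
\item\label{ChartItem} Each $[\f]$ is the center of a chart in which $\Pi$ has the form $(z,\kappa)\mapsto(z,\psi(z,\kappa))$. Here $X=\mathcal Z\oplus\mathcal Y$, $z\in\mathcal Z$, $\kappa\in\ker D\Pi([\f])$, and $\mathcal Y$ is a space of smooth maps with $\dim\mathcal Y=\dim\ker D\Pi([\f])$.
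\item\label{KernelItem} $\ker D\Pi([\f])$ is isomorphic to $\K(\f(\Gamma))$.
\item\label{CountItem} $\ACE^X(\Gamma)$ is a countable union of closed sets on each of which $\Pi$ is proper. In case (A) it is covered by countably many of the charts in Item \eqref{ChartItem}.
\end{enumerate}
\end{thm}

One may take $X=X_0$, or $X=C^{k,\alpha}$ for any $k\ge1$ and $0\le\alpha\le1$. In particular, the theorem applies to all self-expanders considered in \cite{BW}. For those, $\K(\Sigma)$ is the space of Jacobi fields used there, by \cite[Lemma 6.1]{BW}. The Sard--Smale theorem \cite{Smale} gives the following consequence.

\begin{cor}\label{GenericCor}
For $X$ as above there is a meager set $\mathcal S\subset X$ such that $\K(\f(\Gamma))=\{0\}$ whenever $[\f]\in\ACE^X(\Gamma)$ and $\tr[\f]\notin\mathcal S$.
\end{cor}

Analyticity also yields information about cones that are not generic. Call $\Sigma$ \emph{stable} if the second variation is nonnegative on compactly supported fields.

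\begin{cor}\label{FiniteCor}
Let $2\le n\le6$ and let $\Cn\subset\R^{n+1}$ be the cone over a closed embedded $C^1$ hypersurface of $\mathbb S^n$. Only finitely many stable self-expanders are $C^1$-asymptotic to $\Cn$.
\end{cor}

Stability is needed, as Shao--Zou \cite{SZ} and Hoffman--Mart\'in--White \cite{HMW} found smooth cones in $\R^3$ with self-expanders of arbitrarily large genus.

Cases (A) and (B) suggest that Theorem \ref{StructureThm} might hold for Lipschitz cones for all $n$ and $N$. This is false.

\begin{thm}\label{SharpThm}
If $n\ge6$ and $N\ge n+5$, there is $[\f]\in\ACE^{\Lip}(\R^n)$ such that $\Sigma=\f(\R^n)$ is an entire Lipschitz graph and $\dim\K(\Sigma)=\infty$. Thus Items \eqref{ProjItem} and \eqref{KernelItem} cannot both hold with $X=\Lip$.
\end{thm}

We do not settle the Lipschitz case for the remaining pairs $(n,N)$. For hypersurfaces the obstruction in Theorem \ref{SharpThm} never occurs, by Theorem \ref{FredholmThm}, but for $n\ge3$ we do not know whether the results of Section \ref{JacobiSec} hold.

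The overall scheme is that of White \cite{WhiteEI}, who treated compact minimal submanifolds with boundary, as adapted to self-expanders in \cite{BW}. That scheme includes the use of parametrized cones, of transverse directions in place of normal ones, and of integrals as coordinates. The theorem of \cite{BW} underlies the properness and degree theory of \cite{BWCompact,BWDegree} and the generic uniqueness theorem of Deruelle--Schulze \cite{DS}, all for hypersurfaces with cones at least $C^{2,\alpha}$. In higher codimension, Lotay--Neves \cite{LN} deformed Lagrangian self-expanders asymptotic to pairs of planes, and Khan \cite{Khan} proved unique continuation at infinity for regular cones. Koch--Lamm \cite{KL} proved analytic dependence on the initial data for entire graphs of small Lipschitz constant.

The main difficulty is to show that variations of the cone fill out the cokernel of $L_\Sigma$. In \cite{BW} this follows from Bernstein's asymptotic expansion of Jacobi fields \cite{Bernstein}, which is applied using $|A|=O(|\x|^{-1})$. For us $|A|$ has no rate of decay, and along the edge of a polyhedral cone it does not decay at all. We therefore do not seek an expansion. Combining a frequency function, a tool also used in \cite{Bernstein}, with a functional of the type introduced by Kato \cite{Kato}, we find large spheres on which a given Jacobi field varies slowly. Its restriction to one such sphere, after smoothing, is the required variation of the cone. The proof of Corollary \ref{FiniteCor} follows an idea of Tomi \cite{Tomi}. Theorem \ref{SharpThm} starts from the minimal graphs of Xu--Yang--Zhang \cite{XYZ}; self-expanders with the same symmetry were studied by Lee \cite{Lee}.

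Sections \ref{NotationSec} and \ref{ACSec} introduce the function spaces and the class of embeddings. Section \ref{VariationSec} linearizes \eqref{ExpanderEqn}, and Section \ref{FredholmSec} shows that the linearization is Fredholm. Section \ref{JacobiSec} studies Jacobi fields at infinity. Theorem \ref{StructureThm} and its corollaries are proved in Section \ref{StructureSec}, and Theorem \ref{SharpThm} in Section \ref{SharpSec}.

\section{Notation}\label{NotationSec}

\subsection{Basic notions}
A \emph{model} is a smooth, properly embedded $n$-dimensional submanifold $\Gamma$ of some Euclidean space that has no compact components and, outside the open unit ball, is the cone over a closed submanifold $\Lk$ of the unit sphere. We set $r(p)=|p|$ and write $p=r\theta$, $\theta\in\Lk$, when $r\ge1$. Let $Z$ be the tangential part of the position vector of $\Gamma$, so $Z=r\partial_r$ for $r\ge1$. Fix a smooth function $\zeta\colon\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Integrals are taken with respect to Hausdorff measure. The positive constants $c$ and $C$ may change from line to line.

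\subsection{Function spaces}
From now on $\alpha=1/2$. We write $C^{k,\alpha}$ for the global, unweighted H\"older spaces on $\Gamma$, with norms $\|\cdot\|_{k,\alpha}$ and $\|\cdot\|_\alpha=\|\cdot\|_{0,\alpha}$, and $\|\cdot\|_0$ for the supremum norm. Let $\X$ be the Banach space of $\f\in C^{2,\alpha}_{loc}(\Gamma;\R^N)$ with
$$
\|\f\|_\X=\|\nabla\f\|_{1,\alpha}+\|Z\f-\f\|_\alpha<\infty .
$$
Since $\partial_r(\f/r)=r^{-2}(Z\f-\f)$, the limit $\tr[\f](\theta)=\lim_{r\to\infty}\f(r\theta)/r$ exists. It defines a bounded linear map $\tr\colon\X\to\Lip(\Lk;\R^N)$. If $\varphi=\tr[\f]$ and $\hat\varphi(r\theta)=r\varphi(\theta)$ is its homogeneous extension, then
\begin{equation}\label{NearConeEqn}
|\f-\hat\varphi|\le\|\f\|_\X\quad\text{for }r\ge1 .
\end{equation}
Hence the kernel of $\tr$ is $\D=\{u\in C^{2,\alpha}\colon Zu\in C^\alpha\}$, on which $\|\cdot\|_\X$ is equivalent to $\|u\|_{2,\alpha}+\|Zu\|_\alpha$.

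For $\varphi\in\Lip(\Lk;\R^N)$ define
$$
\Ext[\varphi](r\theta)=\zeta(r)\,r\,\big(e^{r^{-2}\Delta_\Lk}\varphi\big)(\theta).
$$
The heat semigroup satisfies $\|\nabla^ke^{t\Delta_\Lk}\varphi\|_0\le C_kt^{(1-k)/2}\|\varphi\|_{\Lip}$ for $k\ge1$ and $t\le1$. So $\nabla\Ext[\varphi]$ and $Z\Ext[\varphi]-\Ext[\varphi]$ have bounded derivatives of every order, and $\Ext\colon\Lip\to\X$ is a bounded right inverse of $\tr$.

\subsection{Plane fields}
A \emph{plane field} is a smooth map $V$ from $\Gamma$ to the Grassmannian of $(N-n)$-planes in $\R^N$ that is independent of $r$ outside a compact set. Let $P_V$ and $P_V^\perp$ be the orthogonal projections onto $V$ and $V^\perp$. Let $\D(V)$ and $C^\alpha(V)$ consist of the elements of $\D$ and $C^\alpha$ with values in $V$. If $u$ takes values in $V$ and $a^{ij}$ is symmetric, differentiating $P_V^\perp u=0$ gives
\begin{equation}\label{CommutatorEqn}
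P_V^\perp\big(a^{ij}\nabla^2_{ij}u+\tfrac12Zu\big)=-2a^{ij}(\nabla_iP_V^\perp)\nabla_ju-\big(a^{ij}\nabla_{ij}^2P_V^\perp+\tfrac12ZP_V^\perp\big)u .
\end{equation}
Note that $ZP_V^\perp$ has compact support. So, for $a^{ij}\in C^\alpha$, the right side is a first order operator whose coefficients lie in $C^\alpha$ and are $O(r^{-1})$.

\section{Asymptotically conical submanifolds}\label{ACSec}

\subsection{Asymptotically conical embeddings}
Given a plane field $V$ and $\Lambda\ge1$, let $\AC(V,\Lambda)$ be the set of $\f\in\X$ with
$$
\|\f\|_\X\le\Lambda,\qquad|\f(p)-\f(q)|\ge\Lambda^{-1}|p-q|,\qquad|P_V^\perp d\f(\xi)|\ge\Lambda^{-1}|\xi|
$$
for all $p,q\in\Gamma$ and $\xi\in T\Gamma$. The set $\AC(V)=\bigcup_\Lambda\AC(V,\Lambda)$ is open in $\X$. An \emph{asymptotically conical embedding} is an element of some $\AC(V)$. By \eqref{NearConeEqn}, $\hat\varphi$ is then a bi-Lipschitz map onto a cone, the \emph{asymptotic cone}. We write $\f\sim\g$ if $\f(\Gamma)=\g(\Gamma)$ and $\tr[\f]=\tr[\g]$, and $[\f]$ for the equivalence class. Finally, let
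$$
\mathcal F(V,\Lambda)=\{\f\in\AC(V,\Lambda)\colon\f(\Gamma)\text{ satisfies \eqref{ExpanderEqn} and }\tr[\f]\in X_0\}.
$$

\begin{lem}\label{ComposeLem}
If $\f\sim\g$ and $\phi=\g^{-1}\circ\f$, then $w\mapsto w\circ\phi$ is a bounded linear map of $\X$ that preserves traces.
\end{lem}

\begin{proof}
By \eqref{NearConeEqn}, $|\phi(p)-p|\le C|\f(p)-\g(p)|\le C$. The map $\phi$ is bi-Lipschitz, and $d\phi\in C^{1,\alpha}$ by the inverse function theorem. With $\xi=d\phi(Z)-Z\circ\phi$,
$$
Z(w\circ\phi)-w\circ\phi=(Zw-w)\circ\phi+dw(\xi).
$$
Taking $w=\g$ shows $\xi\in C^\alpha$. The same identity then gives the bound for general $w$. Traces are preserved because $w\circ\phi-w$ is bounded.
\end{proof}

\subsection{Limits at infinity}
Self-expanders and their Jacobi fields are real analytic \cite{Morrey}. If $\f\in\AC(V,\Lambda)$ parametrizes a self-expander $\Sigma$, then $|A|$ is bounded. The derivative estimates for flows of bounded curvature \cite{EH,CY}, applied to $\sqrt t\,\Sigma$ for $\frac12\le t\le1$, give
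\begin{equation}\label{CurvEqn}
|\nabla^kA|\le C(k,\Gamma,\Lambda)\quad\text{for all }k\ge0 .
\end{equation}

\begin{lem}\label{LimitLem}
Let $\f_i,\f\in\mathcal F(V,\Lambda)$ have images $\Sigma_i,\Sigma$ and traces $\varphi_i\to\varphi$ in $X_0$. If $r(p_i)\to\infty$, then along a subsequence $\Sigma_i-\hat\varphi_i(p_i)$ and $\Sigma-\hat\varphi(p_i)$ converge in $C^\infty_{loc}$ to the same limit. In case (A) it is the limit of the tangent planes of the asymptotic cone of $\Sigma$ at $\hat\varphi(p_i)$.
\end{lem}

\begin{proof}
Along a subsequence, $\Gamma-p_i$ converges to an $n$-plane $\Gamma_\infty$, $V(p_i)\to V_\infty$, and $\hat\varphi(p_i+\cdot)-\hat\varphi(p_i)$ converges locally uniformly to a bi-Lipschitz map $\Phi\colon\Gamma_\infty\to\R^N$. As $\|\varphi_i-\varphi\|_{\Lip}\to0$, the maps $\hat\varphi_i(p_i+\cdot)-\hat\varphi_i(p_i)$ have the same limit.

For $0<t\le1$, the maps $q\mapsto\sqrt t\,\f_i(q/\sqrt t)$ parametrize the ends of $\sqrt t\,\Sigma_i$. They are uniformly bi-Lipschitz and lie within $\Lambda\sqrt t$ of $\hat\varphi_i$. By \eqref{CurvEqn}, a subsequence of the flows $\sqrt t\,\Sigma_i-\hat\varphi_i(p_i)$ converges smoothly to a MCF $\Upsilon_t$ with $|A|\le C/\sqrt t$. Each $\Upsilon_t$ is the image of $\Gamma_\infty$ under a bi-Lipschitz map within $\Lambda\sqrt t$ of $\Phi$. In the same way, $\sqrt t\,\Sigma-\hat\varphi(p_i)$ has a limit $\Upsilon'_t$ with these properties.

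In case (A), $\Phi$ is linear. Let $\mathbf e$ be a unit normal to its image. Then $\x\cdot\mathbf e$ solves the heat equation on $\Upsilon_t$ and is bounded by $\Lambda\sqrt t$. The maximum principle on $[\tau,1]$, with $\tau\to0$, shows that it vanishes. So $\Upsilon_1=\Phi(\Gamma_\infty)$, and likewise for $\Upsilon_1'$.

In case (B), $\Upsilon_t$ and $\Upsilon_t'$ are complete, connected and uniformly transverse to the line $V_\infty$. They are therefore entire Lipschitz graphs over $V_\infty^\perp$. The difference of the two graph functions is bounded by $C\sqrt t$. On $[\tau,1]$ it solves a linear parabolic equation with bounded coefficients and no zeroth order term. So it vanishes by the same argument.
\end{proof}

Say that $\Sigma$ is \emph{Lipschitz-asymptotic} to a cone $\Cn\subset\R^N\setminus\{0\}$ if two conditions hold. First, $\sqrt t\,\Sigma\to\Cn$ locally in the Hausdorff distance as $t\to0$. Second, near each point of $\Cn$ the sets $\Cn$ and $\sqrt t\,\Sigma$, for small $t$, are graphs of uniformly Lipschitz maps over a fixed $n$-plane. If these maps converge in $C^1$, then $\Sigma$ is \emph{$C^1$-asymptotic} to $\Cn$. Lemma \ref{LimitLem} with $\f_i=\f$ gives the following.

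\begin{cor}\label{FlatCor}
In case (A), the image of any $\f\in\mathcal F(V,\Lambda)$ is $C^1$-asymptotic to its asymptotic cone, and $|A|\to0$ at infinity.
\end{cor}

Conversely, the bounds in the definition of $\X$ do not restrict the self-expanders.

\begin{prop}\label{ParamProp}
Let $\varphi\in X_0$ and suppose $\hat\varphi$ is bi-Lipschitz onto a cone $\Cn$. Let $\Sigma$ be a self-expander that is $C^1$-asymptotic to $\Cn$ in case (A), or Lipschitz-asymptotic to $\Cn$ in case (B). Then there is a model with link $\Lk$ and an $\f$ in some $\mathcal F(V,\Lambda)$ with image $\Sigma$ and trace $\varphi$.
\end{prop}

\begin{proof}
Cover $\varphi(\Lk)$ by finitely many neighborhoods in which $\sqrt t\,\Sigma$ is a graph for small $t$. In case (A) take the gradients to be small. In smaller neighborhoods $|\nabla^kA|\le C_kt^{-(k+1)/2}$. This follows from the local regularity theorem \cite{WhiteReg} in case (A), and from the interior estimates for graphs of bounded gradient \cite{EH} in case (B). By scaling, every $\nabla^kA$ is bounded on $\Sigma$. The graphs move with speed $O(t^{-1/2})$, so $\hat\varphi(p)$ is at bounded distance from $\Sigma$. Hence so is $\h(p)$, where $\h=\Ext[\varphi]$.

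Choose a smooth $V(\theta)$ that is uniformly transverse to the graphs near $\varphi(\theta)$. In case (A), approximate the normal spaces of $\Cn$. In case (B), let $V=\R\vv$, where $\vv$ is obtained by a partition of unity from the consistently oriented graph directions. Then $|P_V^\perp d\h(\xi)|\ge c|\xi|$ for large $r$. In case (A) this holds because $d\h-d\hat\varphi\to0$. In case (B), $\det(\varphi,\varphi',\vv)$ is bounded away from zero almost everywhere and has one sign on each component of $\Lk$. This condition is linear in $\varphi'$, so it survives mollification.

For large $r(p)$, the plane $\h(p)+V(p)$ therefore meets the nearby sheet of $\Sigma$ in a single point $\f(p)=\h(p)+u(p)$. The map $u$ is bounded, and by the implicit function theorem so is each of its derivatives. Thus $\f$ is a local diffeomorphism into $\Sigma$ with $|P_V^\perp d\f(\xi)|\geq c|\xi|$. By path lifting it is uniformly bi-Lipschitz on balls of any fixed radius far out, and it covers $\Sigma$ outside a compact set. Since $\f-\hat\varphi$ is bounded, $\f$ is bi-Lipschitz on $\{r\ge R\}$ for large $R$.

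As $Z\f$ is tangent to $\Sigma$, \eqref{ExpanderEqn} gives $(Zu)^\perp=u^\perp-(Z\h-\h)^\perp-2\HH$. Since $Zu$ takes values in $V$, transversality gives $Zu\in C^\alpha$. To finish, form $\Gamma$ by attaching the remaining compact part of $\Sigma$ to $\Lk\times[R,\infty)$. The field $V$ extends transversally over that part, because the complements of a given plane form an affine space.
\end{proof}

\section{Linearization of the self-expander equation}\label{VariationSec}
For $\f\in\AC(V)$, let $g_\f$ be the induced metric and let $\pi_\f$ be the projection of $\R^N$ onto $V$ along the image of $d\f$. With $\nabla$ the connection of $\Gamma$, define
$$
\mathcal Q[\f]=g_\f^{ij}\nabla^2_{ij}\f+\tfrac12(Z\f-\f)\quad\text{and}\quad\Xi[\f]=\pi_\f\mathcal Q[\f].
$$
The normal part of $\mathcal Q[\f]$ is $\HH-\x^\perp/2$. So $\Xi[\f]=0$ exactly when $\f(\Gamma)$ is a self-expander. We use $\f$ to identify functions on $\Gamma$ with functions on $\Sigma=\f(\Gamma)$.

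\begin{prop}\label{LinearProp}
The map $\Xi\colon\AC(V)\to C^\alpha(V)$ is real analytic. Suppose $\Xi[\f]=0$, and define the vector field $\xi\in C^\alpha$ by $d\f(\xi)=\mathcal Q[\f]$. Then
\begin{equation}\label{DriftEqn}
\mathscr L_\Sigma:=\Delta_\Sigma+\tfrac12\nabla_{\x^\top}-\tfrac12=g_\f^{ij}\nabla^2_{ij}+\tfrac12Z-\nabla_\xi-\tfrac12 .
\end{equation}
Moreover, for $w\in\X$ and an orthonormal frame $e_i$ of $\Sigma$,
\begin{equation}\label{LinearEqn}
D\Xi(\f)w=\pi_\f\Big(\mathscr L_\Sigma w-2\sum_{i,j}(e_i\cdot\nabla_{e_j}w)A_{ij}\Big)=\pi_\f L_\Sigma(w^\perp).
\end{equation}
\end{prop}

\begin{proof}
The maps $\f\mapsto\nabla\f$, $\nabla^2\f$ and $Z\f-\f$ are bounded and linear from $\X$ to the Banach algebra $C^\alpha$. Both $g_\f^{-1}$ and $\pi_\f=I-d\f(P_V^\perp d\f)^{-1}P_V^\perp$ are built from $\nabla\f$ using products and inverses of uniformly invertible tensors. So $\Xi$ is analytic.

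The two operators in \eqref{DriftEqn} differ by a vector field, and both annihilate the immersion $\f$. So they agree. Differentiating $\pi_\f d\f=0$ in the direction $w$ gives $\dot\pi\,d\f=-\pi_\f dw$, so $\dot\pi\mathcal Q[\f]=-\pi_\f\nabla_\xi w$. Also $\pi_\f\nabla^2\f=\pi_\f A$, and in the frame $e_i$ the variation of $g^{ij}_\f$ is $-e_i\cdot\nabla_{e_j}w-e_j\cdot\nabla_{e_i}w$. This gives the first equality in \eqref{LinearEqn}.

For the second, it suffices to compare normal parts. If $w$ is normal, then $(\Delta_\Sigma w)^\perp=\Delta^\perp w-\sum(A_{ij}\cdot w)A_{ij}$ and $e_i\cdot\nabla_{e_j}w=-A_{ij}\cdot w$, which yields \eqref{JacobiEqn}. If $w$ is tangent, the Codazzi equations show that the normal part is $\nabla^\perp_w\HH+\frac12A(\x^\top,w)$. This vanishes, because differentiating \eqref{ExpanderEqn} gives
\begin{equation}\label{RadialEqn}
A(\x^\top,\cdot)=-2\nabla^\perp\HH .\qedhere
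\end{equation}
\end{proof}

\section{Fredholm property of the $V$-Jacobi operator}\label{FredholmSec}

\subsection{Schauder estimates}
Consider operators on sections of $V$ of the form
\begin{equation}\label{OperatorEqn}
\mathcal P=\mathcal P_0+\mathcal P_1,\qquad\mathcal P_0u=P_V\big(a^{ij}\nabla^2_{ij}u+\tfrac12Zu+\nabla_bu-\tfrac12u\big).
\end{equation}
Here $a^{ij}\in C^\alpha$ is uniformly elliptic, $b\in C^\alpha$ is a vector field, and $\mathcal P_1$ is a first order operator with matrix coefficients in $C^\alpha$.

\begin{lem}\label{SchauderLem}
If $u\in C^{2,\alpha}_{loc}$ is a bounded section of $V$ and $\mathcal Pu\in C^\alpha$, then $u\in\D(V)$ and $\|u\|_\X\le C(\|\mathcal Pu\|_\alpha+\|u\|_0)$. The constant depends only on $\Gamma$, $V$, the ellipticity, and the $C^\alpha$ norms of the coefficients.
\end{lem}

\begin{proof}
We use Brandt's interior estimate \cite{Brandt}. It concerns a uniformly parabolic equation $\partial_tU-a^{ij}\partial^2_{ij}U=F$ on $B_1\times[\frac12,1]$ whose coefficients are continuous and are bounded in $C^\alpha$ in the space variables only. It states that
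$$
\|U(\cdot,1)\|_{C^{2,\alpha}(B_{1/2})}\le C\big(\sup|U|+\sup_t\|F(\cdot,t)\|_{C^\alpha(B_1)}\big).
$$
By the usual interpolation argument, one may add lower order terms with such coefficients, including terms that couple the components of a vector-valued $U$.

By \eqref{CommutatorEqn}, $u$ solves a system with leading part $a^{ij}\nabla_{ij}^2+\frac12Z-\frac12$ and lower order coefficients in $C^\alpha$. On the conical part of $\Gamma$, the function $U(q,t)=\sqrt t\,u(q/\sqrt t)$ satisfies
$$
a^{ij}(q/\sqrt t)\nabla^2_{ij}U-\partial_tU=t^{-1/2}\big(a^{ij}\nabla^2_{ij}u+\tfrac12Zu-\tfrac12u\big)(q/\sqrt t).
$$
Apply Brandt's estimate on balls of a fixed radius in the ends, and elliptic Schauder estimates on the remaining compact set. This bounds $\|u\|_{2,\alpha}$. The equation then bounds $\|Zu\|_\alpha$.
\end{proof}

\begin{prop}\label{IndexProp}
If the coefficients of $\mathcal P_1$ tend to $0$ at infinity, then $\mathcal P\colon\D(V)\to C^\alpha(V)$ is Fredholm of index $0$.
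\end{prop}

\begin{proof}
Let $\mathcal A$ be the scalar operator with $\mathcal P_0=P_V\mathcal A$. Where $u\ne0$ we have $\mathcal A|u|\ge-|\mathcal P_0u|$. Also $\mathcal A(1+r^2)^{1/4}\le C$. For bounded $u$, evaluate at a positive maximum of $|u|-\epsilon(1+r^2)^{1/4}$ and let $\epsilon\to0$. This gives
\begin{equation}\label{MaxEqn}
\|u\|_0\le2\|\mathcal P_0u\|_0 .
\end{equation}
The same bound holds on $\{r\le R\}$ for zero boundary values. That Dirichlet problem has index $0$, since the principal symbol is scalar, so it is uniquely solvable. Letting $R\to\infty$ and using Lemma \ref{SchauderLem}, we see that $\mathcal P_0\colon\D(V)\to C^\alpha(V)$ is an isomorphism.

For each $\epsilon>0$ there is a compact $K$ with $\|\mathcal P_1u\|_0\le\epsilon\|u\|_\X+C\|u\|_{C^1(K)}$. Together with \eqref{MaxEqn} and Lemma \ref{SchauderLem}, this gives
$$
\|u\|_\X\le C\big(\|(\mathcal P_0+s\mathcal P_1)u\|_\alpha+\|u\|_{C^1(K)}\big)\quad\text{for }0\le s\le1 .
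$$
Restriction $\D\to C^1(K)$ is compact. So each $\mathcal P_0+s\mathcal P_1$ is semi-Fredholm, and its index is independent of $s$.
\end{proof}

\subsection{Fredholm property of $L_V$}
Let $\f\in\AC(V)$ parametrize a self-expander $\Sigma$. Let $L_V$ be the restriction of $D\Xi(\f)$ to $\D(V)$, and let $\K_V$ be its kernel.

\begin{thm}\label{FredholmThm}
If $\tr[\f]\in C^1$ or $N=n+1$, then $L_V\colon\D(V)\to C^\alpha(V)$ is Fredholm of index $0$, and $u\mapsto u^\perp$ is an isomorphism from $\K_V$ to $\K(\Sigma)$.
\end{thm}

\begin{proof}
Write $\pi_\f=P_V+\pi_\f P_V^\perp$. By \eqref{CommutatorEqn} and \eqref{DriftEqn}, the operator $\pi_\f\mathscr L_\Sigma$ has the form \eqref{OperatorEqn}, with the coefficients of $\mathcal P_1$ of size $O(r^{-1})$. If $\tr[\f]\in C^1$, the coefficients of the other term in \eqref{LinearEqn} tend to $0$ by Corollary \ref{FlatCor}. If $N=n+1$, then $V$ is a line field. That term then equals $P_V\nabla_bu+O(r^{-1})u$ with $b=-2\sum(e_i\cdot\pi_\f A_{ij})e_j$, so its main part can be put into $\mathcal P_0$. In both cases Proposition \ref{IndexProp} applies.

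By \eqref{LinearEqn}, $u\mapsto u^\perp$ maps $\K_V$ injectively into $\K(\Sigma)$. If $\kappa\in\K(\Sigma)$, then $\pi_\f\kappa$ is a bounded $C^{2,\alpha}_{loc}$ section of $V$ that solves the linearized equation. It lies in $\K_V$ by Lemma \ref{SchauderLem}.
\end{proof}

\section{Asymptotic behavior of Jacobi fields}\label{JacobiSec}
In this section we are in case (A) or (B), $\f\in\mathcal F(V,\Lambda)$, $\Sigma=\f(\Gamma)$, and $\kappa\in\K(\Sigma)\setminus\{0\}$. Derivatives are taken on $\Sigma$, with the normal connection for normal fields. Put
$$
\rho=|\x|,\qquad a=|\nabla\rho|,\qquad\nu=\nabla\rho/a,\qquad T=\x^\top=\rho a\nu .
$$
Let $S_R=\{\rho=R\}$, $E_R=\{\rho>R\}$ and $g_S=g-\nu\otimes\nu$. Let $\nabla^S$ denote differentiation along $S_R$. The symbol $o(1)$ refers to $\rho\to\infty$, and $R$ is always large.

\begin{lem}\label{GeometryLem}
One has $a=1+O(\rho^{-2})$, $\nabla a=O(\rho^{-2})$, $A(\nu,\cdot)=O(\rho^{-1})$, and
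\begin{equation}\label{HessEqn}
|A|^2-|\HH|^2=o(1),\qquad\nabla T=g+2|\HH|^2g_S+o(1),\qquad\operatorname{div}T=n+2|\HH|^2 .
\end{equation}
There is also a function $\vartheta$ with $c\le\vartheta\le1$, $|\nabla\vartheta|\le C$, and $(\Delta+\frac12\nabla_T+|\HH|^2)\vartheta=o(1)$.
\end{lem}

\begin{proof}
The first three claims follow from $a^2=1-4|\HH|^2\rho^{-2}$, \eqref{CurvEqn} and \eqref{RadialEqn}. In general $\nabla T=g+2A\cdot\HH$. In case (A), $A=o(1)$ and we take $\vartheta=1$.

In case (B), $S_R$ is a curve, so $A=\HH g_S+O(\rho^{-1})$. This gives \eqref{HessEqn}. Let $\vv$ be a local unit section of $V$ and set $\vartheta=|\vv^\perp|$. By \eqref{DriftEqn} and \eqref{LinearEqn}, $L_\Sigma\vv^\perp=-\frac12\vv^\perp+O(\rho^{-1})$. In view of \eqref{HessEqn}, this is the last claim.
\end{proof}

Set $w=e^{\rho^2/4}\kappa$ and $w_\nu=\nabla_\nu w$. The equation $L_\Sigma\kappa=0$ becomes
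\begin{equation}\label{WEqn}
\Delta w=\tfrac12\nabla_Tw+Ww,\qquad Ww=\Big(\frac{n+1}2+|\HH|^2\Big)w-\sum_{i,j}(A_{ij}\cdot w)A_{ij}.
\end{equation}
In both cases $W=\frac{n+1}2+o(1)$.

\begin{lem}\label{DecayLem}
One has $|w|\le C\rho^{-n-3/4}$ and, with $C$ independent of $R$,
\begin{equation}\label{CaccEqn}
\int_{E_{2R}}\big(|w|^2+|\nabla w|^2\big)\rho^{n+1}\le C\int_{E_R\setminus E_{2R}}|w|^2\rho^{n+1}.
\end{equation}
\end{lem}

\begin{proof}
Where $\kappa\neq0$ we have $(\mathscr L_\Sigma+|A|^2)|\kappa|\ge0$. Let $\beta_1=\rho^{-n-3/4}e^{-\rho^2/4}$ and $\beta_2=\vartheta\rho^{1/2}$. By Lemma \ref{GeometryLem},
$$
(\mathscr L_\Sigma+|A|^2)\beta_1=\big(-\tfrac18+o(1)\big)\beta_1,\qquad(\mathscr L_\Sigma+|A|^2)\beta_2=\big(-\tfrac14+o(1)\big)\beta_2 .
$$
Fix $R_0$ beyond which both right sides are negative, and $C$ with $|\kappa|\le C\beta_1$ on $S_{R_0}$. The quotient $|\kappa|/(C\beta_1+\epsilon\beta_2)$ tends to $0$ at infinity and has no positive maximum in $E_{R_0}$. So it is at most $1$. Letting $\epsilon\to0$ gives the pointwise bound.

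By \eqref{WEqn}, $(\Delta-\frac12\nabla_T)|w|^2=2|\nabla w|^2+(n+1+o(1))|w|^2$. The formal adjoint of this operator satisfies
$$
\Big(\Delta+\frac12\nabla_T+\frac n2+|\HH|^2\Big)(\vartheta\rho^{n+1})=\Big(n+\frac12+o(1)\Big)\vartheta\rho^{n+1}.
$$
Let $\tilde\zeta=\zeta(\rho/R)-\zeta(\rho/R')$ with $R'>2R$. Testing against $\tilde\zeta\vartheta\rho^{n+1}$ gives
$$
\int\tilde\zeta\vartheta\rho^{n+1}\big(2|\nabla w|^2+\tfrac14|w|^2\big)\le C\int_{\operatorname{spt}\nabla\tilde\zeta}|w|^2\rho^{n+1}.
$$
By the pointwise bound, the region $\{R'\le\rho\le2R'\}$ contributes $O((R')^{-1/2})$ to the right side. Now let $R'\to\infty$.
\end{proof}

\begin{prop}\label{FrequencyProp}
For all large $R$, $w$ is not identically zero on $S_R$ and
\begin{equation}\label{TailEqn}
\int_{E_R}|w|^2\rho^{n+1}\le CR^{n+2}\int_{S_R}|w|^2 .
\end{equation}
Moreover, along some sequence $R\to\infty$,
\begin{equation}\label{GoodEqn}
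\int_{S_R}|\nabla^Sw|^2=o(1)\int_{S_R}|w|^2\quad\text{and}\quad\int_{S_R}|w_\nu|^2\le C\int_{S_R}|w|^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the frequency.} By \eqref{WEqn} and Lemma \ref{DecayLem},
$$
-e^{-R^2/4}\int_{S_R}w\cdot w_\nu=\int_{E_R}\big(|\nabla w|^2+Ww\cdot w\big)e^{-\rho^2/4}.
$$
The right side is positive. Indeed, $w$ is analytic and $\Sigma$ has no compact components, so $w$ cannot vanish identically on $E_R$. Hence
$$
B(R)=R^{1-n}\int_{S_R}a|w|^2>0 .
$$
For a function $u$ put $\Av[u]=B^{-1}R^{1-n}\int_{S_R}u/a$, so that $\Av[a^2|w|^2]=1$. Let
$$
\eta=\rho^n\operatorname{div}(\rho^{1-n}\nabla\rho)=2|\HH|^2+n(1-a^2),
$$
which is nonnegative and bounded. Define the following functions of $R$:
\begin{gather*}
F=-\Av[a\,w\cdot w_\nu]>0,\qquad\lambda=\Av[|\nabla^Sw|^2],\qquad Q=\Av[|w_\nu|^2],\\
\sigma=\Av[|w_\nu+Faw|^2]=Q-F^2,\qquad m=\Av[\eta|w|^2]\in[0,C].
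\end{gather*}
For a vector field $\mathbf Y$ one has $\frac d{dR}\int_{S_R}\mathbf Y\cdot\nu=\int_{S_R}a^{-1}\operatorname{div}\mathbf Y$. Apply this to $|w|^2\rho^{1-n}\nabla\rho$ and to $\nabla|w|^2$, and use \eqref{WEqn}. This gives
\begin{align}
B'/B&=-2F+m/R,\label{BEqn}\\
F'&=\Big(\frac R2-\frac{n-1+m}R\Big)F+2F^2-\lambda-Q-\Av[Ww\cdot w].\label{FEqn}
\end{align}
By \eqref{BEqn}, $B\le CB(R)$ on $[R,2R]$. So \eqref{TailEqn} follows from \eqref{CaccEqn}.

\emph{Step 2: a Rellich identity.} Let $\mathbf Y=\rho^{-n}a^{-2}T=\rho^{1-n}a^{-1}\nu$. By Lemma \ref{GeometryLem},
$$
\rho^n\nabla\mathbf Y=g+\eta g_S-n\,\nu\otimes\nu+o(1)\quad\text{and}\quad\rho^n\operatorname{div}\mathbf Y=\eta+o(1).
$$
The function $G=(\lambda-Q)B$ is the flux through $S_R$ of $|\nabla w|^2\mathbf Y-2\sum_i(\nabla_{\mathbf Y}w\cdot\nabla_{e_i}w)e_i$. The divergence of this field is
$$
|\nabla w|^2\operatorname{div}\mathbf Y-2\nabla\mathbf Y(\nabla w,\nabla w)-2\nabla_{\mathbf Y}w\cdot\Delta w+O\big(|R^\perp(\mathbf Y,\cdot)||w||\nabla w|\big),
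$$
where $R^\perp$ is the normal curvature. In case (B), $R^\perp=0$. In case (A), the Ricci equation and \eqref{RadialEqn} give $|R^\perp(\mathbf Y,\cdot)|\le C|A(\mathbf Y,\cdot)||A|=o(\rho^{-n})$. Using \eqref{WEqn}, we obtain
\begin{equation}\label{GEqn}
\begin{split}
G'/B={}&-RQ-2\Av[a^{-1}Ww\cdot w_\nu]\\
&+R^{-1}\Big(-2\lambda-\Av[\eta|\nabla^Sw|^2]+(2n-2)Q+\Av[\eta|w_\nu|^2]+\mathsf e\Big),
\end{split}
\end{equation}
where $|\mathsf e|\le o(1)(1+\lambda+Q)$. In particular,
$$
G'/B\le-RQ+C\sqrt Q+C(1+Q)/R\le C/R .
$$
By Lemma \ref{DecayLem}, $G\to0$ along a sequence of radii tending to infinity. So, by \eqref{TailEqn},
$$
G(R)\ge-C\int_R^\infty\frac{B(s)}s\,ds\ge-CR^{-2n-1}\int_{E_R}|w|^2\rho^{n+1}\ge-CB(R).
$$
That is,
\begin{equation}\label{QEqn}
Q\le\lambda+C .
\end{equation}

\emph{Step 3: an almost monotone quantity.} Let $\Psi=G/B+F^2$. It is bounded below by \eqref{QEqn}. Combining \eqref{BEqn}, \eqref{FEqn} and \eqref{GEqn},
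\begin{align*}
\Psi'={}&-\Big(R-\frac{2n-2}R+4F\Big)\sigma-2\Av\big[a^{-1}Ww\cdot(w_\nu+Faw)\big]\\
&+R^{-1}\Big(-(2+m)\lambda-\Av[\eta|\nabla^Sw|^2]+\Av[\eta|w_\nu|^2]+mQ-2mF^2+\mathsf e\Big).
\end{align*}
We have $\Av[aw\cdot(w_\nu+Faw)]=0$ and $a^{-1}W=\frac{n+1}2a+o(1)$. So the second term is at most $o(1)\sqrt\sigma\le R\sigma/4+o(1)/R$. Next,
$$
|w_\nu|^2\le(1+R^{-1})F^2|w|^2+(1+R)|w_\nu+Faw|^2 ,
$$
and therefore
$$
\Av[\eta|w_\nu|^2]+mQ-2mF^2\le CR\sigma+CQ/R .
$$
As $F>0$, the terms containing $\sigma$ have a nonpositive sum for large $R$. Using \eqref{QEqn} to bound the remaining errors, we arrive at
$$
\Psi'\le-\frac{\lambda-o(1)}R .
$$
Since $\Psi$ is bounded below, $\liminf_{R\to\infty}\lambda=0$. Together with \eqref{QEqn} this proves \eqref{GoodEqn}.
\end{proof}

For $J\in\X$, the field $L_\Sigma J^\perp$ is bounded by Proposition \ref{LinearProp}. Also $w$ is integrable by Lemma \ref{DecayLem}. We may therefore define
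$$
\ell_\kappa[J]=\int_\Sigma(L_\Sigma J^\perp)\cdot\kappa\,e^{\rho^2/4}.
$$
This vanishes for compactly supported $J$, by Green's identity. If $J\in\D$, the maps $(1-\zeta(r/R))J$ are bounded in $\X$ as $R\to\infty$. Dominated convergence then gives $\ell_\kappa[J]=0$. So $\ell_\kappa[J]$ depends only on $\tr[J]$.

\begin{thm}\label{FluxThm}
There is a $\chi\in C^\infty(\Lk;\R^N)$ with $\ell_\kappa[\Ext[\chi]]\ne0$.
\end{thm}

\begin{proof}
Let $R$ belong to the sequence in \eqref{GoodEqn}. On $\Gamma$, for large $r$, the function $\rho=|\f|$ is comparable to $r$ and has bounded gradient. It satisfies $\partial_r\rho\ge c$, because $Z\f-\f$ is bounded. So $\theta$ maps $S_R$ diffeomorphically onto $\Lk$, and the metric of $S_R$ is uniformly comparable to $R^2g_\Lk$. We use this map to identify $S_R$ with $\Lk$, and write $\|\cdot\|$ for the norm of $L^2(\Lk)$.

Define $\omega\colon S_R\to\R^N$ by $\omega=w$ in case (A). In case (B) let $\omega=(w\cdot\mathbf n)\vv$, where $\vv$ is a unit vector in $V$ and $\mathbf n=\vv^\perp/|\vv^\perp|$. This does not depend on the sign of $\vv$. In both cases $|\omega|=|w|$ and $\omega\cdot w=\vartheta|w|^2$. The derivative of $\omega$ along $S_R$ is at most $|\nabla^Sw|+o(1)|w|$. Hence there are $\delta=\delta_R\to0$, with $\delta\ge1/R$, such that $\|\nabla_\Lk\omega\|\le\delta R\|\omega\|$.

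Let $\chi$ be the projection of $\omega$ onto the eigenspaces of $-\Delta_\Lk$ with eigenvalue at most $\delta R^2$. Then $\chi$ is smooth and
\begin{equation}\label{ChiEqn}
\|\chi-\omega\|\le\sqrt\delta\,\|\omega\|,\qquad\|\chi\|+\|\nabla_\Lk\chi\|+R^{-1}\|\nabla^2_\Lk\chi\|\le C\delta R\|\omega\| .
\end{equation}
Let $J=\zeta(r)r\chi(\theta)$, which has trace $\chi$. Green's identity on $\{\rho<R\}$ gives
$$
\ell_\kappa[J]=\frac R2\int_{S_R}aJ\cdot w+\int_{S_R}\big(\nabla_\nu J^\perp\cdot w-J\cdot w_\nu\big)+\int_{E_R}(L_\Sigma J^\perp)\cdot w .
$$
By \eqref{ChiEqn}, the first term is at least $(c-C\sqrt\delta)R^{n+1}\|\omega\|^2$. Since $A(\nu,\cdot)=O(\rho^{-1})$, we have $|\nabla_\nu J^\perp|\le C(|\chi|+|\nabla_\Lk\chi|)$. So the second term is $O(R^n)\|\omega\|^2$, by \eqref{GoodEqn} and \eqref{ChiEqn}.

On $E_R$ we have $ZJ=J$. Thus \eqref{DriftEqn} and \eqref{LinearEqn} give
$$
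|L_\Sigma J^\perp|\le C\big(|\chi|+|\nabla_\Lk\chi|+R^{-1}|\nabla_\Lk^2\chi|\big).
$$
By \eqref{ChiEqn} and \eqref{TailEqn}, the third term is bounded in absolute value by
$$
\Big(\int_{E_R}|L_\Sigma J^\perp|^2\rho^{-n-1}\Big)^{\frac12}\Big(\int_{E_R}|w|^2\rho^{n+1}\Big)^{\frac12}\le C\big(\delta^2R\big)^{\frac12}\big(R^{2n+1}\big)^{\frac12}\|\omega\|^2 .
$$
Altogether $\ell_\kappa[J]\ge(c-C\sqrt\delta)R^{n+1}\|\omega\|^2$, which is positive for large $R$ in the sequence.
\end{proof}

\begin{cor}\label{OntoCor}
There is a space $\mathcal Y\subset C^\infty(\Lk;\R^N)$ with $\dim\mathcal Y=\dim\K_V$ such that $(\chi,u)\mapsto D\Xi(\f)(\Ext[\chi]+u)$ maps $\mathcal Y\times\D(V)$ onto $C^\alpha(V)$, with kernel $\{0\}\times\K_V$.
\end{cor}

\begin{proof}
The space $\K(\Sigma)$ is finite dimensional by Theorem \ref{FredholmThm}. By Theorem \ref{FluxThm}, we can choose $\mathcal Y$ so that $(\kappa,\chi)\mapsto\ell_\kappa[\Ext[\chi]]$ is a perfect pairing on $\K(\Sigma)\times\mathcal Y$. If $(\chi,u)$ is in the kernel, then $\ell_\kappa[\Ext[\chi]]=\ell_\kappa[\Ext[\chi]+u]=0$ for every $\kappa$, so $\chi=0$. The map has index $\dim\mathcal Y$ by Theorem \ref{FredholmThm}, and its kernel has that dimension. So it is onto.
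\end{proof}

\section{Structure of the space of self-expanders}\label{StructureSec}

\subsection{Analytic dependence theorem}

\begin{thm}\label{DependThm}
Let $\f\in\mathcal F(V,\Lambda)$, and let $\mathcal Y$ be as in Corollary \ref{OntoCor}. Write $X_0=\mathcal Z_0\oplus\mathcal Y$ with $\mathcal Z_0$ closed, and let $z_0$ be the $\mathcal Z_0$-component of $\tr[\f]$. There is a neighborhood $\mathcal U$ of $(z_0,0)$ in $\mathcal Z_0\times\K_V$ and there are real analytic maps $\psi\colon\mathcal U\to\mathcal Y$ and $\mathbf F\colon\mathcal U\to\AC(V)$ such that:
\begin{enumerate}
\item\label{SolveItem} $\mathbf F(z,\kappa)$ parametrizes a self-expander and has trace $z+\psi(z,\kappa)$.
\item\label{CenterItem} $\mathbf F(z_0,0)=\f$, $D_2\psi(z_0,0)=0$ and $D_2\mathbf F(z_0,0)\kappa=\kappa$.
\item\label{UniqueItem} Suppose $\f_i\in\mathcal F(V,\Lambda')$ converge locally uniformly to $\mathbf F(z,\kappa)$ and their traces converge in $X_0$. Then $\f_i\sim\mathbf F(z_i,\kappa_i)$ for large $i$, where $(z_i,\kappa_i)\to(z,\kappa)$.
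\end{enumerate}
\end{thm}

The last item rests on the following lemma.

\begin{lem}\label{SliceLem}
Let $\f_i,\f\in\mathcal F(V,\Lambda)$ have traces $\varphi_i\to\varphi$ in $X_0$, and suppose $\f_i\to\f$ locally uniformly. Then for large $i$ there are $u_i\in\D(V)$, with $\|u_i\|_\X\to0$, such that $\f_i\sim\f+\Ext[\varphi_i-\varphi]+u_i$.
\end{lem}

\begin{proof}
Let $\Sigma_i=\f_i(\Gamma)$ and $\h_i=\f+\Ext[\varphi_i-\varphi]$, so $\h_i\to\f$ in $\X$. We claim that
\begin{equation}\label{DistEqn}
\sup_{p\in\Gamma}\operatorname{dist}(\h_i(p),\Sigma_i)\to0 .
\end{equation}
This is clear on compact sets. If $r(p_i)\to\infty$, then $\h_i(p_i)-\hat\varphi_i(p_i)=\f(p_i)-\hat\varphi(p_i)+o(1)$ by \eqref{NearConeEqn}, and these points are bounded. By Lemma \ref{LimitLem}, $\operatorname{dist}(\h_i(p_i),\Sigma_i)\to0$ along a subsequence. This proves the claim.

By \eqref{CurvEqn} and the bi-Lipschitz bound, in balls of a fixed radius each $\Sigma_i$ is the zero set of a submersion with uniform bounds. The composition of that submersion with $\h_i$ is bounded in $C^2$ and, by \eqref{DistEqn}, small in $C^0$. So it is small in $C^1$. Hence $V(p)$ is uniformly transverse to $\Sigma_i$ near $\h_i(p)$. The implicit function theorem gives sections $u_i$ of $V$ with $(\h_i+u_i)(\Gamma)\subset\Sigma_i$, $\|u_i\|_{2,\alpha}\le C$ and $\|u_i\|_0\to0$. By interpolation, $\|u_i\|_{1,\alpha}\to0$.

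Thus $\g_i=\h_i+u_i$ is a bi-Lipschitz embedding, and its image is open and closed in $\Sigma_i$. Since $\g_i-\f_i\to0$ locally, the image meets every component, so it is $\Sigma_i$. The equation $\pi_{\g_i}\mathcal Q[\g_i]=0$ reads
\begin{align*}
P_V\big(g_{\g_i}^{jk}\nabla^2_{jk}u_i+\tfrac12Zu_i-\tfrac12u_i\big)={}&-\pi_{\g_i}\big(g_{\g_i}^{jk}\nabla^2_{jk}\h_i+\tfrac12(Z\h_i-\h_i)\big)\\
&-\pi_{\g_i}P_V^\perp\big(g_{\g_i}^{jk}\nabla^2_{jk}u_i+\tfrac12Zu_i\big).
\end{align*}
In $C^\alpha$, the first term on the right tends to $-\Xi[\f]=0$, and the second tends to $0$ by \eqref{CommutatorEqn}. By Lemma \ref{SchauderLem}, $u_i\in\D(V)$ and $\|u_i\|_\X\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DependThm}]
Let $\varphi_0=\tr[\f]$, and let $\D'$ be a closed complement of $\K_V$ in $\D(V)$. Consider the equation
$$
\Xi\big[\f+\Ext[z+\chi-\varphi_0]+\kappa+u\big]=0,\qquad(z,\kappa,\chi,u)\in\mathcal Z_0\times\K_V\times\mathcal Y\times\D' .
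$$
The left side is analytic by Proposition \ref{LinearProp}. At the point corresponding to $\f$, its derivative in $(\chi,u)$ is an isomorphism by Corollary \ref{OntoCor}, and its derivative in $\kappa$ is zero. By the analytic implicit function theorem, the solutions in an open neighborhood form the graph of an analytic map $(z,\kappa)\mapsto(\psi(z,\kappa),u(z,\kappa))$. Let $\mathbf F(z,\kappa)$ be the corresponding argument of $\Xi$. Items \eqref{SolveItem} and \eqref{CenterItem} follow.

In Item \eqref{UniqueItem}, the traces converge to that of $\mathbf F(z,\kappa)$ by \eqref{NearConeEqn}. Lemma \ref{SliceLem}, applied at $\mathbf F(z,\kappa)$, shows that the $\f_i$ are equivalent to solutions of the equation above that converge to the solution $\mathbf F(z,\kappa)$. For large $i$ these lie on the graph.
\end{proof}

\subsection{Global structure theorem}
Let $\mathcal G$ be the space of functions $\gamma=P(\x)e^{-|\x|^2}$ with $P$ a polynomial. For $\gamma\in\mathcal G$ set $I_\gamma[\f]=\int_{\f(\Gamma)}\gamma$, which depends only on $[\f]$.

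\begin{lem}\label{InvariantLem}
The $I_\gamma$ are real analytic on $\AC(V)$, and together they determine $\f(\Gamma)$. For each point of $\mathcal U$ there are $\gamma_1,\dots,\gamma_k\in\mathcal G$ such that $(\tr,I_{\gamma_1},\dots,I_{\gamma_k})\circ\mathbf F$ has an analytic left inverse near that point.
\end{lem}

\begin{proof}
Let $\g$ lie in a small neighborhood of $\f$ in the complexification of $\X$. Then $\operatorname{Re}(\g\cdot\g)\ge cr^2-C$, and the area element of $\g$ is bounded and holomorphic in $\g$. So $I_\gamma$ extends holomorphically. The space $\mathcal G$ is dense in the Schwartz space, so the $I_\gamma$ determine the area measure of $\f(\Gamma)$.

Fix a point of $\mathcal U$ and let $\Sigma$ be its self-expander. The derivative of $\tr\circ\mathbf F$ there is Fredholm. By the construction of $\mathbf F$, the map $D\mathbf F$ sends a nonzero element of its kernel to a nonzero $u\in\D(V)$. The derivative of $I_\gamma$ in the direction $u$ is
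$$
\int_\Sigma(D\gamma-\gamma\HH)\cdot u^\perp .
$$
As a function of $\gamma$, this is a tempered distribution. It is nonzero: test it on a function that vanishes on $\Sigma$ and whose gradient along $\Sigma$ is a bump function times $u^\perp$. So it is nonzero for some $\gamma\in\mathcal G$. Hence finitely many $\gamma_j$ make the derivative of the combined map injective, with closed range of finite codimension. The analytic inverse function theorem gives the left inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{StructureThm}]
First let $X=X_0$. By Lemma \ref{InvariantLem}, we may shrink $\mathcal U$ so that $(z,\kappa)\mapsto[\mathbf F(z,\kappa)]$ is injective. We take the inverses of all these maps as charts.

Suppose that $\mathbf F_1(y_1)\sim\mathbf F_2(y_2)$ for two charts, and write $\mathbf F_2(y_2)=\mathbf F_1(y_1)\circ\phi$. By Lemma \ref{ComposeLem}, $\mathbf F_1(y)\circ\phi\to\mathbf F_2(y_2)$ in $\X$ as $y\to y_1$. So, by Item \eqref{UniqueItem} of Theorem \ref{DependThm}, the transition map $\tau$ is defined near $y_1$ and continuous at $y_1$. Let $\Theta=(\tr,I_{\gamma_1},\dots,I_{\gamma_k})$ be given by Lemma \ref{InvariantLem} at $y_2$. Then $\Theta\circ\mathbf F_2\circ\tau=\Theta\circ\mathbf F_1$, and composing with the left inverse shows that $\tau$ is analytic. The topology is Hausdorff because $\Pi$ and the $I_\gamma$ are continuous and separate points. In a chart, $\Pi(z,\kappa)=z+\psi(z,\kappa)$, and $\mathcal Z_0\times\K_V\cong X_0$. Items \eqref{ManifoldItem}--\eqref{KernelItem} now follow from Theorems \ref{DependThm} and \ref{FredholmThm}.

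For general $X$ we have $\mathcal Y\subset X$, so $X=\mathcal Z\oplus\mathcal Y$ with $\mathcal Z=\mathcal Z_0\cap X$. The trace of $\mathbf F(z,\kappa)$ lies in $X$ exactly when $z\in\mathcal Z$. Restrict each chart to $\mathcal Z\times\K_V$. The $z$-component of a transition map is a linear projection of $z+\psi(z,\kappa)$, and its $\kappa$-component has finite dimensional target. So both are analytic for the norm of $X$. This proves Items \eqref{ManifoldItem}--\eqref{KernelItem} in general.

Let $\mathcal F^X(V,\Lambda)$ consist of the elements of $\mathcal F(V,\Lambda)$ with trace in $X$. Metrize it by locally uniform convergence of the maps together with convergence of the traces in $X$. By the Arzel\`a--Ascoli theorem and \eqref{NearConeEqn}, $\tr\colon\mathcal F^X(V,\Lambda)\to X$ is proper. By Item \eqref{UniqueItem} of Theorem \ref{DependThm}, $\f\mapsto[\f]$ is continuous on $\mathcal F^X(V,\Lambda)$. So its image is a closed set on which $\Pi$ is proper. Let $\Lambda$ range over $\mathbb N$ and $V$ over a countable, uniformly dense set of plane fields. The resulting images cover $\ACE^X(\Gamma)$.

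In case (A), $X_0$ is separable, and hence so is each $\mathcal F^{X_0}(V,\Lambda)$. Therefore every subset of $\ACE^{X_0}(\Gamma)$ is Lindel\"of. In particular, $\ACE^X(\Gamma)$ is covered by countably many charts centered at its own points. This proves Item \eqref{CountItem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GenericCor}]
By Items \eqref{ProjItem} and \eqref{KernelItem}, we must show that the critical values of $\Pi$ form a meager set. Let $\mathcal E$ be the set of critical points in one of the closed sets of Item \eqref{CountItem}. Then $\Pi(\mathcal E)$ is closed. By \cite{Smale}, each point in the domain of a smooth Fredholm map has a neighborhood whose critical values are nowhere dense. By properness, each $\varphi\in X$ has a neighborhood whose preimage in $\mathcal E$ is covered by finitely many such neighborhoods. So $\Pi(\mathcal E)$ is nowhere dense.
\end{proof}

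\subsection{Stable self-expanders}

\begin{proof}[Proof of Corollary \ref{FiniteCor}]
Each component of such a self-expander is stable and is asymptotic to a union of components of $\Cn$. So it suffices to show that the set $\mathcal M$ of connected stable self-expanders $C^1$-asymptotic to $\Cn$ is finite. Fix a $C^1$ parametrization $\varphi$ of the link.

\emph{Step 1: compactness.} By comparison with shrinking spheres, each $\Sigma\in\mathcal M$ lies within distance $\sqrt{2n}$ of $\Cn$. By Huisken's monotonicity formula, its area ratios are bounded in terms of $\Cn$. We use the pseudolocality theorem \cite[Theorem 1.5]{INS}. It says that a flow with bounded area ratios that starts as a graph of sufficiently small Lipschitz constant in a cylinder remains a graph of prescribed small Lipschitz constant, in a smaller cylinder and for a definite time. Apply it to $\sqrt t\,\Sigma$ from initial times tending to $0$. It follows that the $C^1$ convergence $\sqrt t\,\Sigma\to\Cn$ is uniform over $\mathcal M$. Hence so are the bounds on the ends in the proof of Proposition \ref{ParamProp}.

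The elements of $\mathcal M$ are embedded stable minimal hypersurfaces for the metric $e^{|\x|^2/2n}\delta_{ij}$, with local area bounds. As $n\le6$, they have local curvature bounds \cite{SS}. So any sequence $\Sigma_i\in\mathcal M$ has a subsequence converging in $C^\infty_{loc}$ to a stable self-expander $\Sigma$ that is $C^1$-asymptotic to $\Cn$. The multiplicity is one on the ends, and hence everywhere, since no self-expander is compact. So $\Sigma\in\mathcal M$.

Parametrize $\Sigma$ by $\f$ as in Proposition \ref{ParamProp}. For large $i$, $\Sigma_i$ is parametrized by $\f_i=\f+u_i$, where $u_i$ is a section of $V$ that tends to $0$ locally. By the uniform bounds on the ends, the $\f_i$ lie in a fixed $\mathcal F(V,\Lambda)$. Thus Item \eqref{UniqueItem} of Theorem \ref{DependThm} applies to the subsequence.

\emph{Step 2: there are no accumulation points.} Fix a ray disjoint from $\Cn$. For $\Sigma\in\mathcal M$, let $\Omega_\Sigma$ be the component of $\R^{n+1}\setminus\Sigma$ containing the far end of the ray, and let $\mathcal V(\Sigma)=\int_{\Omega_\Sigma}e^{-|\x|^2}$. Suppose $\mathcal M$ is infinite. Its accumulation points then form a nonempty compact set. Let $\Sigma$ maximize $\mathcal V$ on this set.

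By Step 1, $\kappa=0$ is a non-isolated solution of $\psi(z_0,\kappa)=\psi(z_0,0)$ in the chart centered at $\Sigma$. In particular $\K(\Sigma)\ne\{0\}$. Regard normal fields as functions. By Lemma \ref{DecayLem}, a nonzero $\kappa\in\K(\Sigma)$ has $\int(\kappa^2+|\nabla\kappa|^2)e^{\rho^2/4}<\infty$. By stability, $|\kappa|$ minimizes the second variation, and so it is a Jacobi field. By the strong maximum principle, $\kappa$ vanishes nowhere. Hence $\dim\K(\Sigma)=1$.

Now $\psi(z_0,\cdot)$ is an analytic function of one variable that takes a value at a non-isolated set of points. So it is constant near $0$. Thus $\mathbf F(z_0,\cdot)$ gives a curve $\Sigma_s$ of self-expanders with $\Sigma_0=\Sigma$, each $C^1$-asymptotic to $\Cn$ by Corollary \ref{FlatCor}. The normal velocity $\kappa_s$ lies in $\K(\Sigma_s)$, and we may assume $\kappa_0>0$.

Choose a compact $K\subset\Gamma$ outside of which $|A_{\Sigma_s}|^2<\frac14$ for all small $s$. For small $s$ we have $\kappa_s>0$ on $K$, and $\kappa_s\to0$ at infinity. So $\kappa_s>0$ everywhere by the maximum principle. A positive Jacobi field implies stability. Hence all these $\Sigma_s$ are accumulation points of $\mathcal M$. But $\frac d{ds}\mathcal V(\Sigma_s)=\pm\int_{\Sigma_s}\kappa_se^{-|\x|^2}\ne0$, which contradicts the choice of $\Sigma$.
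\end{proof}

\section{Failure for Lipschitz cones in high codimension}\label{SharpSec}

\begin{prop}\label{UnstableProp}
There is a smooth map $U\colon\R^4\to\R^5$ whose graph is an unstable self-expander. It satisfies $DU\in C^{1,\alpha}$, $y\cdot DU-U\in C^\alpha$, and $D^2U\to0$ at infinity.
\end{prop}

\begin{proof}
Let $\mathbf m\colon\mathbb S^3\to\mathbb S^4$ be the Hopf map followed by the Veronese map. This is the map of type $(3,2,4)$ in \cite{XYZ}. It is $\mathrm U(2)$-equivariant and has singular values $\sqrt{12},\sqrt{12},0$. Put $U(y)=h(s)\mathbf m(y/s)$ with $s=|y|$. The isotropy group of a point of the graph fixes only one normal direction. So \eqref{ExpanderEqn} reduces to the Euler--Lagrange equation of $\int s(s^2+12h^2)e^{(s^2+h^2)/4}\sqrt{1+h'^2}\,ds$, namely
\begin{equation}\label{ODEEqn}
\frac{h''}{1+h'^2}+\frac{h'}s+\frac{2(sh'-12h)}{s^2+12h^2}+\frac{sh'-h}2=0 .
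\end{equation}
Let $p=h/s$, $q=h'-p$ and $\sigma=s^2$, and let a dot denote $s\frac d{ds}$. Then $\dot p=q$, $\dot\sigma=2\sigma$ and
\begin{equation}\label{SystemEqn}
\dot q=-q-\big(1+(p+q)^2\big)\Big[\Big(1+\frac2{1+12p^2}+\frac\sigma2\Big)q+p\Big(1-\frac{22}{1+12p^2}\Big)\Big].
\end{equation}
Orbits in the invariant plane $\sigma=0$ correspond to minimal graphs.

The origin is an equilibrium with eigenvalues $3$, $-7$ and $2$, the last in the $\sigma$ direction. Its unstable manifold is a surface transverse to $\{\sigma=0\}$. Consider an orbit in this surface with $\sigma\ge0$. As $p,q\to0$ when $s\to0$, the map $U$ is $C^1$ at the origin. It is then a weak solution there, and so it is smooth \cite{Morrey}.

On the graph, $\operatorname{div}(|\x|^{-4}\x^\top)=|\x|^{-4}\x\cdot\HH+4|\x|^{-6}|\x^\perp|^2$. This is nonnegative, and it is positive where $q\ne0$. So the normalized flux of $|\x|^{-4}\x^\top$ through $\{|y|=s\}$,
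$$
\Theta=\frac{(1+12p^2)\big(1+p(p+q)\big)}{(1+p^2)^2\sqrt{1+(p+q)^2}}\le\frac{1+12p^2}{(1+p^2)^{3/2}},
$$
is nondecreasing, and it equals $1$ at $s=0$. Hence $p$ is bounded. By \eqref{SystemEqn}, $q\dot q<0$ when $|q|$ is large. So $q$ is bounded too, and the orbit exists for all $s$.

If $\sigma>0$, then \eqref{SystemEqn} has the form $\dot q=-\frac12(1+(p+q)^2)\sigma q+O(1)$, which forces $\sigma q$ to be bounded. Hence $sh'-h=O(s^{-1})$ and $h''=(\dot q+q)/s=O(s^{-1})$. Differentiating \eqref{ODEEqn} gives $h'''=O(1)$. These are the stated bounds on $U$.

It remains to find an unstable example. Take a nonconstant orbit in the unstable manifold with $\sigma=0$, and let $M$ be its minimal graph. By the monotonicity of $\Theta$, the orbit converges to an equilibrium with $\Theta>1$. That equilibrium has $q=0$ and $p^2=7/4$, and the blow-downs of $M$ converge to the corresponding minimal cone. The linearized equation there is $\ddot v+4\dot v+\frac{21}4v=0$, whose solutions oscillate (compare \cite{XYZ}). So the cone has a nontrivial Jacobi field vanishing on the boundary of an annular region, and any larger annular region is strictly unstable. Therefore a compact part of $M$, away from $y=0$, is strictly unstable.

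Now take points of the unstable manifold with $\sigma=\sigma_j>0$ that converge to a point of the orbit of $M$. After dilation by $\sigma_j^{-1/2}$, their self-expanders converge smoothly to $M$ on this compact part. The rescaled weights $e^{\sigma_j|\x|^2/4}$ converge smoothly to $1$ there. So these self-expanders are unstable for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SharpThm}]
Let $\Sigma'\subset\R^9$ be the graph of $U$. Let $\mu_j$ be the largest Dirichlet eigenvalue of $L_{\Sigma'}$ on $\{|y|<j\}$. The $\mu_j$ increase to a limit $\mu$ with $0<\mu\le\sup|A|^2$. Normalize corresponding eigenfields by $\sup|\kappa_j|=1$. At a maximum of $|\kappa_j|$ one has $|A|^2\ge\mu_j+\frac12$. Since $|A|\to0$, these maxima stay in a compact set. So a subsequence converges to a bounded normal field $\kappa'\ne0$ with $L_{\Sigma'}\kappa'=\mu\kappa'$.

For each integer $k\ge0$, let $v_k$ be a nonzero solution of
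$$
v''+\Big(\frac1s+\frac s2\Big)v'+\Big(\mu-\frac{k^2}{s^2}\Big)v=0
$$
that is regular at $s=0$. The function $\mathsf E=v_k'^2+\mu v_k^2$ satisfies $\mathsf E'\le Cs^{-2}\mathsf E$, so $v_k$ is bounded. In polar coordinates $(s,\beta)$ for $y'\in\R^2$, let $\phi_k=v_k(s)\cos k\beta$. These functions are smooth, bounded and linearly independent, and they satisfy $\Delta\phi_k+\frac12y'\cdot\nabla\phi_k=-\mu\phi_k$.

Let $\Sigma=\Sigma'\times\R^2\times\R^{n-6}\subset\R^{n+5}\subset\R^N$. It is a self-expander and an entire Lipschitz graph. By the bounds on $U$, its graph parametrization lies in $\AC(V)$, with $\Gamma=\R^n$ and $V$ constant. Finally,
$$
L_\Sigma(\phi_k\kappa')=(\mu-\mu)\phi_k\kappa'=0
$$
for every $k$. So $\K(\Sigma)$ is infinite dimensional.
\end{proof}

\end{document}
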